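\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fb}{\bar{\FF}_2}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ms}{\mathbf m}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Lg}{Lg}
\DeclareMathOperator{\mon}{mon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

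\begin{document}

\title[Local systems in characteristic two]{The Euler characteristic of local systems on the moduli of hyperelliptic curves and plane quartics in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the Euler characteristic of every symplectic
local system on the moduli space of hyperelliptic curves of any genus in
characteristic $2$, and on each of its strata by ramification type. In genus
three this supplies the term that extends the formula of Bergstr\"om and van
der Geer for the moduli of plane quartics to characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\VV_\lambda$ be the local system on the moduli space $\MM_g$ of curves
attached to the irreducible representation $V_\lambda$ of ${\rm Sp}(2g)$.
Bergstr\"om and van der Geer \cite{BvdG} determined its Euler characteristic
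for $g=3$ and all $\lambda$. Their main formula concerns the locus $\MM_3^0$
of plane quartics; the hyperelliptic locus $\HH_3$ had been treated by Bini
and van der Geer \cite{BiG}, and genus $2$ by Getzler \cite{Ge}. The formulas
for $\MM_3^0$ and $\HH_3$ fail in characteristic $2$, as is pointed out in
\cite{BvdG}. There the hyperelliptic involution is wild, and the Euler
characteristic is no longer governed by the automorphism groups of the curves.

Since then Gorsky \cite{Go} has treated $\HH_g$ for all $g$ in characteristic
$0$, and Ta\"ibi \cite{Ta} has determined the Euler characteristics on the
moduli of abelian threefolds as Galois representations. In characteristic $2$
the closest work is that of Bergstr\"om \cite{B1,B2}. His point counts cover
$\MM_3^0$ and all $\HH_g$ for weight $|\lambda|\le 7$, and show that the
discrepancy starts in weight $6$. We know of no earlier formula for arbitrary
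$\lambda$ for any $g\geq3$.

Our main result, Theorem \ref{main}, gives $e_c(\HH_g\otimes\Fb,\VV_\lambda)$
for all $g$ and all $\lambda$. It does the same for every stratum of curves
with given ramification, hence for the strata by $2$-rank and by
Ekedahl--Oort type. For $g=3$ the answer is short. Put
\begin{equation}\label{Delta}
\Delta(\lambda)=\dim{\rm Hom}_{{\rm Sp}(2)^3\rtimes\mathbb S_3}
\bigl(V_\lambda,K^{\boxtimes3}\bigr),\qquad
K=\bigoplus_{n\ \rm even}({\rm Sym}^n)^{\oplus\lfloor (n+2)/4\rfloor}.
\end{equation}
Then Theorem \ref{three} says that
\begin{align*}
e_c(\HH_3\otimes\Fb,\VV_\lambda)&=e_c(\HH_3\otimes\CC,\VV_\lambda)+\Delta(\lambda),\\
e_c(\MM^0_3\otimes\Fb,\VV_\lambda)&=e_c(\MM^0_3\otimes\CC,\VV_\lambda)-\Delta(\lambda).
\end{align*}
All Euler characteristics in this paper are integer valued. We do not
determine the Galois action or the individual cohomology groups.

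We follow the strategy of \cite{BvdG} in letting the local systems of small
weight determine all others. By Deligne's use of Brauer characters \cite{Il},
the Euler characteristic is a finite combination of character values. The
fixed point formula of Deligne and Lusztig \cite{DL} reduces the problem to
elements of $2$-power order, and these are separated by the characters of
weight at most $2g$. This range of weights is covered by the vanishing of
character sums that underlies the recursions of \cite{B2}. The resulting
conditions have a unique solution, which we write down. Its shape, a quadratic
form evaluated at the solution of an implicit equation, is borrowed from genus
zero topological field theory, cf.\ \cite{Du}, but nothing from that theory is
needed.

\section{The mass of a family of curves}

Let $\Lambda=\CC[[p_1,p_2,\dots]]$ be the completed ring of symmetric functions
in $X_1,X_2,\dots$, with Adams operations $\psi_kp_n=p_{kn}$. For a polynomial
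$P(X)=\det(1-X\gamma)$ with $\gamma\in{\rm GL}(n,\CC)$ of finite order we put
$$
[P]=\prod_iP(X_i)=\exp\Bigl(-\sum_{k\ge1}\Tr(\gamma^k)\frac{p_k}k\Bigr)
=\sum_\nu(-1)^{|\nu|}\Tr(\gamma,S_\nu)\,s_{\nu'},
$$
where $S_\nu$ is the Schur functor and $s_{\nu'}$ the Schur function of the
conjugate partition. The $[P]$ are exponentials of distinct linear forms, so
they are linearly independent. Those with $P\in\ZZ[X]$ span over $\QQ$ a ring
$\cP=\bigoplus\cP_n$, graded by the degree of $P$. We write
$$
v_k=[1-X^k],\qquad \bar v_k=[1+X^k]=v_{2k}/v_k,\qquad v=v_1,\quad\bar v=\bar v_1 .
$$

Consider a family $\pi$ of smooth curves of genus $g$ over a separated
Deligne--Mumford stack $\mathcal Y$ of finite type over an algebraically closed
field. Let $\ell$ be a prime invertible in the field and
$\VV=R^1\pi_*\QQ_\ell$. For a lisse $\ZZ_\ell$-sheaf $\WW$ put
$$
\ms(\mathcal Y,\WW)=\sum_\nu(-1)^{|\nu|}e_c(\mathcal Y,\WW\otimes S_\nu\VV)\,s_{\nu'} .
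$$
For trivial $\WW$ we call this the \emph{mass} $\ms(\mathcal Y)$. Write the
character of $V_\lambda$ as a symmetric polynomial $J_\lambda$ in the $2g$
eigenvalues, and let $J_\lambda(P)$ be its value at $\gamma$. If
$\ms(\mathcal Y)=\sum m(P)[P]$, with all $P$ of degree $2g$, then
\begin{equation}\label{euler}
e_c(\mathcal Y,\VV_\lambda)=\sum_P m(P)\,J_\lambda(P)
\qquad\text{for all }\lambda .
\end{equation}

\begin{lemma}\label{brauer}
If $\ell$ is prime to the orders of the automorphism groups of $\mathcal Y$,
then $\ms(\mathcal Y,\WW)$ is a finite linear combination of elements $[P]$
with $\deg P=2g$.
\end{lemma}

\begin{proof}
This is Deligne's argument, see \cite{Il}. We may assume that $\WW$ is torsion
free. The direct image to the coarse moduli space is exact, so the Euler
characteristic of a torsion free lisse $\ZZ_\ell$-sheaf equals that of its
reduction modulo $\ell$. Through $R^1\pi_*\FF_\ell$, a representation $E$ of
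${\rm GL}(2g,\FF_\ell)$ over $\FF_\ell$ defines a sheaf on $\mathcal Y$. The
number $e_c(\mathcal Y,\WW\otimes E)$ is additive in $E$, so it is a linear
combination of values of the Brauer character of $E$. Now let $E$ run through
the tensor products of exterior powers of the standard representation.
\end{proof}

\begin{lemma}\label{interp}
Let $f\in\Lambda$ be a linear combination of elements $[P]$ with $\deg P=n$.
Suppose that $f$ is a power series in the $v_k-1$ with $k$ a power of $2$, and
that the symmetric function $f$ has no terms of degree $\le n$. Then $f=0$.
\end{lemma}

\begin{proof}
The $\log v_k$ for $k\ge1$ are free generators of $\Lambda$, and
$[P]=\prod v_k^{a_k}$ where $\Tr(\gamma^i)=\sum_{k|i}ka_k$. Thus $[P]$ is an
eigenvector of $\partial/\partial\log v_k$ with eigenvalue $a_k$. For every $P$
that occurs in $f$ we therefore have $a_k=0$ unless $k$ is a power of $2$. Then
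$\gamma$ is conjugate to all its odd powers, so it has $2$-power order and
$P\in\ZZ[X]$.

Hence $f$ is a homogeneous polynomial of degree $n$ in
$v,\bar v_1,\bar v_2,\bar v_4,\dots$. Since
$v_k=v\bar v_1\bar v_2\cdots\bar v_{k/2}$, we may replace the generator
$\bar v_k$ by $\bar v_k-v_k=2p_k+\cdots$. The monomials of degree $n$ in $v$
and these new generators begin with distinct monomials of degree $\le n$ in the
$p_k$. The lemma follows.
\end{proof}

\section{The stratification of the moduli of hyperelliptic curves}

Let $q=2^m$. The characters $\chi$ of order at most $2$ of the absolute Galois
group of $\FF_q(\PP^1)$ correspond to the covers $Y^2+Y=f$, where $f$ is a
rational function taken modulo the functions $h^2+h$. We choose $f$ so that its
poles have odd order, and say that a pole of order $2j-1$ has \emph{type} $j$.
If the geometric poles have types $\mathbf j=(j_1,\dots,j_r)$ with $r\ge1$,
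then the cover has genus $g=j_1+\dots+j_r-1$ and $2$-rank $r-1$.

For $g\geq1$ let $\widetilde\HH_{\mathbf j}\subset\MM_{g,r}\otimes\Fb$ be the
reduced locus of these curves, marked at their ramification points. Let
$\HH_{\mathbf j}$ be its stack quotient by the permutations preserving the
types. For $g\ge2$ the $\HH_{\mathbf j}$ together have the same geometric
points and automorphism groups as $\HH_g\otimes\Fb$, so
$$
\ms(\HH_g\otimes\Fb)=\sum_{\mathbf j\,\vdash\, g+1}\ms(\HH_{\mathbf j}).
$$
They give the irreducible components of the $2$-rank strata \cite{PZ}, and the
Ekedahl--Oort type is constant on each of them \cite{EP}.

We collect the strata in one series. Let $\OO$ be the ring of complex power
series in variables $w_k-1$, $\bar w_k-1$ and $t_{j,k}$, for $j,k\ge1$. We call
$k$ the \emph{index} of the variable and let $\psi_n$ multiply indices by $n$.
An index $1$ is omitted, so $w=w_1$ and $t_j=t_{j,1}$. We also use
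$$
x_k=(w_k+\bar w_k)/2,\qquad y_k=(w_k-\bar w_k)/2 .
$$
Given $\chi$, attach to a closed point of $\PP^1$ of degree $k$ the factor
$w_k$ if it splits, $\bar w_k$ if it is inert, and $t_{j,k}$ if it is a pole of
type $j$. Put
$$
A_q=\frac1{2(q^3-q)}\sum_\chi\ \prod_{\mathfrak p\in\PP^1}(\text{factor of }\mathfrak p)\in\OO .
$$
The \emph{conductor} of a monomial in the $t_{j,k}$ is defined by giving
$t_{j,k}$ conductor $jk$. The \emph{type} of the monomial is the partition
with $k$ parts $j$ for each factor $t_{j,k}$. The terms of type $\mathbf j$ in
$A_q$ form a weighted count of the points of $\HH_{\mathbf j}$.

Let $\mathcal R$ be the ring of functions $m\mapsto\sum c_i\omega_i^m$, with
finitely many $\omega_i\in\CC^*$, and let $\ev\colon\mathcal R\to\CC$ be the
homomorphism of evaluation at $m=0$. Identify $\bar\QQ_\ell$ with $\CC$. By the
Lefschetz trace formula, $\ev$ turns point counts into Euler characteristics,
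which are therefore independent of $\ell$. The coefficients of $A_q$ of
conductor $\ge2$ lie in $\mathcal R$. Those of conductor $1$ are Laurent
polynomials in $q$, and those of conductor $0$ are rational functions of $q$.
We extend $\ev$ linearly to $\mathcal R+\CC(q)$ by taking the constant term of
a rational function at $q=1$. This is consistent because
$\mathcal R\cap\CC(q)=\CC[q^{\pm1}]$. We define
$$
A=\ev(A_q)\in\OO .
$$

Let $n_k(q)$ be the number of closed points of degree $k$ on $\PP^1$. Then
$n_1(1)=2$, $n_k(1)=0$ for $k>1$, and $n_k'(1)=\varphi(k)/k$. The two
unramified characters thus give
\begin{equation}\label{Azero}
\begin{split}
A|_{t=0}={}&\sum_{k\ \rm odd}\frac{\varphi(k)}{4k}\bigl(w^2\log w_k+\bar w^2\log\bar w_k\bigr)\\
&+(w^2+\bar w^2)\Bigl(\sum_{k\ \rm even}\frac{\varphi(k)}{4k}\log w_k-\frac38\Bigr).
\end{split}
\end{equation}

By \emph{specialization} we mean the substitution
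$$
w_k\mapsto1/v_k,\qquad \bar w_k\mapsto1/\bar v_k .
$$
It commutes with the $\psi_n$ and sends $y_k/x_k$ to $p_k$ plus terms of higher
degree. For $E\in\OO$ and a monomial $\mu$ in the $t_{j,k}$, let $E_\mu$ be the
coefficient of $\mu$. We call $E$ \emph{admissible} if for every $\mu$ of
conductor $d\ge1$ the following hold.
\begin{itemize}
\item[(a)] For each $k$, the series $E_\mu$ is homogeneous of degree
$n_k(1)-r_k$ in $(w_k,\bar w_k)$, in the sense of Euler's differential
equation. Here $r_k$ is the number of factors of $\mu$ of index $k$.
\item[(b)] The specialization of $E_\mu$ is a finite linear combination of
elements $[P]$ with $\deg P=2d-2$.
\end{itemize}
By (a), $E_\mu$ is a Laurent monomial in the $x_k$ times a power series in the
$y_k/x_k$. It is therefore determined by its specialization.

\begin{lemma}\label{Aadm}
The series $A$ is admissible. The specialization of the sum of the $A_\mu$ with
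$\mu$ of type $\mathbf j$ is $\ms(\HH_{\mathbf j})$.
\end{lemma}

\begin{proof}
The coefficient of $\mu$ in $A_q$ is homogeneous of degree $n_k(q)-r_k$, which
gives (a). After specialization, the product over the unramified points is the
Euler product of $\prod_i\det(1-X_i\,{\rm Frob},H^1(C))$, where $C$ is the
cover. This gives the last statement, and also (b) for $d=1$. For $d\ge2$,
prescribing $\mu$ means prescribing the conjugacy class of Frobenius in the
Galois group of $\widetilde\HH_{\mathbf j}\to\HH_{\mathbf j}$, a product of
symmetric groups. So the specialization of $A_\mu$ is a linear combination of
series $\ms(\HH_{\mathbf j},\WW)$, and we apply Lemma \ref{brauer} with $\ell$
large.
\end{proof}

\section{The formula}\label{formula}

Let $u=u_1,u_2,u_4,\dots$ be indeterminates, with $\psi_2u_k=u_{2k}$. Put
$$
\bar u=\frac{u_2}u,\qquad \alpha=\frac{u+\bar u}2,\qquad
\delta=\alpha^2-\psi_2\alpha=\frac{u^2+\bar u^2-2\psi_2\bar u}4 .
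$$
A subscript $k$ on one of these symbols means that $\psi_k$ is applied. Let
$\partial=u\,\partial/\partial u$, with $u_2,u_4,\dots$ held fixed. The nested
radical
$$
\rho(s)=\sqrt{s^2\delta+\sqrt{s^4\delta_2+\sqrt{s^8\delta_4+\cdots}}}
$$
denotes the power series in $s$ with $\rho(0)=1$ and
$\rho(s)^2=s^2\delta+(\psi_2\rho)(s^2)$. Define $F_j$ and $G_{ij}$ by
\begin{gather*}
\eta(s)=\frac s{\rho(s)}=\sum_{j\ge1}F_j\,s^{2j-1},\\
\frac12\log\Bigl(\frac{\eta(z)+\eta(s)}{z+s}\cdot\frac{z-s}{\eta(z)-\eta(s)}\Bigr)
=\sum_{i,j\ge1}G_{ij}\,z^{2i-1}s^{2j-1}.
\end{gather*}
If $\delta_k$ has degree $k$, these are homogeneous polynomials in the
$\delta_k$, of degree $j-1$ and $i+j-1$ respectively. For example,
\begin{gather*}
F_1=1,\quad F_2=-\tfrac12\delta,\quad F_3=\tfrac38\delta^2-\tfrac14\delta_2,\quad
F_4=\tfrac38\delta\delta_2-\tfrac5{16}\delta^3,\\
G_{11}=\tfrac12\delta,\quad G_{21}=\tfrac14\delta_2-\tfrac18\delta^2,\quad
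G_{31}=\tfrac1{16}\delta^3-\tfrac18\delta\delta_2,\quad G_{22}=\tfrac1{24}\delta^3 .
\end{gather*}
Let $I_j$ be the odd Laurent polynomial in $u$ with $\partial I_j=uF_j$. Let
$\bar I_j$ be obtained from it by exchanging $u$ and $\bar u$.

Now put $T=\sum_jt_jF_j$. We substitute for $u$ the unique element of $\OO$
with constant term $1$ that satisfies, with $u_k=\psi_ku$,
\begin{equation}\label{hodo}
wu-\bar w\bar u=\tfrac12(u^2-\bar u^2)\,T .
\end{equation}
It is found term by term, since the linearization $2-\psi_2$ of the equation is
invertible. For $f$ with constant term $1$ write
$$
\Lg f=\log f+\tfrac12(\psi_2+\psi_4+\psi_8+\cdots)\log f .
$$
For $a,b$ in the set of variables $\{x,y,t_1,t_2,\dots\}$ we define
$\Omega_{ab}=\Omega_{ba}$ by
\begin{align*}
\Omega_{xx}&=\Lg(x/\alpha),&\Omega_{xy}&=\tfrac12\log(\bar u/u),&
\Omega_{yy}&=\Lg(x/\alpha-T),\\
\Omega_{xt_j}&=\tfrac12(I_j+\bar I_j),&\Omega_{yt_j}&=\tfrac12(I_j-\bar I_j),&
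\Omega_{t_it_j}&=-G_{ij}.
\end{align*}
For odd $e$ put $x^{(e)}=x$, $y^{(e)}=y$ and $t_j^{(e)}=t_{j'}$, where
$2j'-1=e(2j-1)$.

\begin{theorem}\label{main}
The series $A$ is equal to
$$
B:=\sum_{e\ \rm odd}\frac{\varphi(e)}{2e}\sum_{a,b}a^{(e)}b^{(e)}\,\psi_e\Omega_{ab}
-\frac34(x^2+y^2).
$$
In particular, for $g\ge2$ the mass of $\HH_g\otimes\Fb$ is the coefficient of
$s^{g+1}$ in $B$ after the substitution
$$
w_k=1/v_k,\qquad\bar w_k=1/\bar v_k,\qquad t_{j,k}=s^{jk}.
$$
It lies in $\cP_{2g}$, and \eqref{euler} gives
$e_c(\HH_g\otimes\Fb,\VV_\lambda)$ for every $\lambda$. The monomials of type
$\mathbf j$ give in the same way the Euler characteristics on
$\HH_{\mathbf j}$.
\end{theorem}

The proof occupies the next three sections. For $E\in\OO$, let $E^\circ$ be
obtained by putting $w_k=\bar w_k=1$ and $t_{j,k}=0$ whenever $k$ is not a
power of $2$.

\section{Automorphisms of odd order}

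For an automorphism $\pi$ of finite order of a variety $Y$ over $\Fb$, let
$\Tr(\pi,Y)$ be its alternating trace on $H^\bullet_c(Y,\QQ_\ell)$. Write
$\pi=\theta h$, where $\theta$ and $h$ are powers of $\pi$ of odd order and of
$2$-power order. By \cite[Theorem 3.2]{DL},
\begin{equation}\label{dl}
\Tr(\pi,Y)=\Tr(h,Y^\theta).
\end{equation}
If a finite group $H$ acts on $Y$ and $f$ is a function on $H$, we put
$$
\langle Y,H,f\rangle=\frac1{\#H}\sum_h\Tr(h,Y)f(h),
$$
where $h$ runs through the elements of $2$-power order.

\begin{lemma}\label{quot}
Let $Y$ be quasi-projective and $N$ a normal subgroup of $H$. Let $\theta\in N$
be central in $H$, of odd order $e$, and suppose that $\theta$ acts trivially
and $N/\langle\theta\rangle$ acts freely on $Y$. Then
$\langle Y/N,H/N,f\rangle=e\,\langle Y,H,f\rangle$ for every function $f$ on
$H/N$.
\end{lemma}

\begin{proof}
The left side is $(\#H)^{-1}\sum\Tr(\pi,Y)f(\pi)$, summed over the $\pi\in H$
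whose odd part lies in $N$. By \eqref{dl} only those with odd part in
$\langle\theta\rangle$ contribute. Each of these $e$ odd parts contributes
$\langle Y,H,f\rangle$.
\end{proof}

\begin{proposition}\label{tame}
Take a monomial in the variables of $\OO$ that contains some $t_{j,k}$,
contains some $w_k-1$ or $\bar w_k-1$, and has an index which is not a power
of $2$. Its coefficient in $A$ equals its coefficient in
\begin{equation}\label{tamesum}
\sum_{e>1\ \rm odd}\frac{\varphi(e)}{2e}\sum_{a,b}a^{(e)}b^{(e)}\,
\psi_e\Bigl(\frac{\partial^2A^\circ}{\partial a\,\partial b}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\mathbf j$ with $r\ge1$ parts, and $n\ge1$ with $n+r\ge3$. Let $Y$
classify the covers $C\to\PP^1$ of type $\mathbf j$ with labelled poles,
together with $n$ labelled points of $C$ in distinct unramified fibres. These
objects have no automorphisms, so $Y$ is a quasi-projective variety, locally
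closed in $\MM_{g,2n+r}$. Let $W$ be the product of $(\ZZ/2)\wr\mathbb S_n$ and
the group of permutations of the poles that preserve the types. For $\pi\in W$
let $\mon(\pi)$ have a factor $w_k-1$ for each positive $k$-cycle, a factor
$\bar w_k-1$ for each negative $k$-cycle, and a factor $t_{j,k}$ for each
$k$-cycle of poles of type $j$. The part of $A_q$ formed by these monomials
counts the points of the stack $[Y/W]$. The corresponding part of $A$ is
therefore
$$
\frac1{\#W}\sum_{\pi\in W}\Tr(\pi,Y)\mon(\pi)
=\sum_\theta\bigl\langle Y^\theta,Z_W(\theta),\,h\mapsto\mon(\theta h)\bigr\rangle .
$$
Here we used \eqref{dl}, and $\theta$ runs through the conjugacy classes of odd
order. The monomials of the statement come from $\theta\ne1$.

Let $\theta$ have order $e>1$. At a point of $Y^\theta$ it is induced by a
unique automorphism of the cover. This has order $e$ and acts on $\PP^1$ as a
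rotation with two fixed points. If $i$ of these two points are not yet marked,
we label them and mark a point of $C$ above each. This gives a Galois \'etale
cover $Y_1\to Y^\theta$ with group $(\ZZ/2)\wr\mathbb S_i$. Let $H$ be the
product of this group and $Z_W(\theta)$. By the case $e=1$ of Lemma
\ref{quot}, we may replace $(Y^\theta,Z_W(\theta))$ by $(Y_1,H)$.

Let $N\subset H$ be the product of the cyclic groups of order $e$ that rotate
the free orbits of marked points. Dividing by the rotation gives a marked
cover, with two distinguished points and one further point for each free orbit.
Let $Y'$ be the moduli variety of these. The original cover is recovered by
pulling back along $z\mapsto z^e$, and its labelling by choosing the rotation
and one point in each orbit. So $N/\langle\theta\rangle$ acts freely on $Y_1$,
and there is an equivariant bijective morphism
$$
Y_1/N\longrightarrow Y'\times\{\text{primitive $e$-th roots of unity}\},
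$$
whose second component is the multiplier at the first fixed point. An element
that exchanges the fixed points inverts the multiplier, so its trace is zero.

By Lemma \ref{quot} we are left with $\varphi(e)/e$ times the contribution to
$A^\circ$ of $Y'$ with its two distinguished points of $\PP^1$ held fixed.
Holding a point fixed amounts to differentiating with respect to its variable.
A $k$-cycle of free orbits gives an $ek$-cycle of $\theta h$ with the same sign
or type, which accounts for $\psi_e$. A distinguished pole of order $2j-1$
pulls back to one of order $e(2j-1)$, and so has weight $t_j^{(e)}$. An
unramified distinguished point was either marked from the start or not, so its
total weight is $(w-1)+1=w$ or $(\bar w-1)+1=\bar w$. Finally
$w\partial_w+\bar w\partial_{\bar w}=x\partial_x+y\partial_y$, and summing over
ordered pairs of distinguished points requires a factor $1/2$. This is
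\eqref{tamesum}.
\end{proof}

\section{Linear relations between the Euler characteristics}

We give $y_k$ \emph{weight} $k$, and $x_k$ and $t_{j,k}$ weight $0$. Put
$t'_{j,k}=t_{j,k}-t_{j+1,k}$ and give it conductor $jk$. Let $\NN_i\subset\OO$
consist of the series with the following property: for each $n$, the part of
weight $n$ is a polynomial in the $y_k$ and $t'_{j,k}$ of conductor at most
$(n-i)/2$, whose coefficients are power series in the $x_k-t_{1,k}-1$. We have
$\NN_i\NN_{i'}\subset\NN_{i+i'}$ and $\psi_k\NN_i\subset\NN_{ki}$, and
$$
y\in\NN_1,\qquad x-t_j\in\NN_{2-2j}.
$$

\begin{proposition}\label{fourier}
We have $A-M\in\NN_2$, where
$$
M=\frac{x^2}2\sum_{k\ge1}\frac{\varphi(k)}k\log x_k-\frac34x^2+x\sum_{j\ge1}t_j .
$$
\end{proposition}

\begin{proof}
Let $\mathfrak p$ have degree $k$. Its factor is $\sum_{j\ge j_0}t'_{j,k}$ if
it is a pole of type $j_0$, and otherwise it is
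$$
(x_k-t_{1,k})+\chi(\mathfrak p)y_k+\sum_{j\ge1}t'_{j,k}.
$$
Expanding the product, we find
$$
2(q^3-q)A_q=\sum_{D,Q}\Bigl(\sum_{\chi}\chi(Q)\Bigr)
\prod_{\mathfrak p^j\|D}t'_{j,\deg\mathfrak p}\prod_{\mathfrak p|Q}y_{\deg\mathfrak p}
\prod_{\mathfrak p\nmid D+Q}\psi_{\deg\mathfrak p}(x-t_1).
$$
Here $D$ and $Q$ are disjoint effective divisors, $Q$ is reduced, and $\chi$
runs through the characters defined by functions $f\in H^0(\PP^1,2D)$. These
characters form a group of order $2q^{\deg D}$.

The sign $\chi(Q)$ is given by the trace to $\FF_2$ of the restriction of $f$
to $Q$. If $0<\deg Q\le2\deg D+1$, then restriction to $Q$ is surjective on
$H^0(\PP^1,2D)$, and the inner sum vanishes, as in \cite{B2}. So the sum of the
terms with $Q\neq0$ lies in $\NN_2$. This is a linear condition on the
coefficients, and is preserved by $\ev$. The terms with $Q=0$ contribute
$$
\frac1{q^3-q}\prod_k\Bigl(x_k+(q^k-1)\sum_jq^{k(j-1)}t_{j,k}\Bigr)^{n_k(q)}
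$$
to $A_q$, and the constant term of this at $q=1$ is $M$.
\end{proof}

\begin{lemma}\label{lowest}
If $E\in\NN_2$ has no terms of conductor $<d$ in the $t_{j,k}$, then its terms
of conductor $d$ have weight at least $2d+2$.
\end{lemma}

\begin{proof}
The part of $E$ of weight $n\le2d+1$ is a polynomial of conductor $<d$ in the
$t'_{j,k}$. Suppose that it is not zero. Up to terms of higher conductor we
have $t'_{j,k}=t_{j,k}$ and $x_k-t_{1,k}=x_k$. So its part of least conductor
gives a non-zero term of $E$ of conductor $<d$, a contradiction.
\end{proof}

\section{Solving the relations}

We begin with identities in the indeterminates $u_k$. Put
$\beta=(\bar u-u)/(\bar u+u)$. Then
$$
u^2=u_2\,\frac{1-\beta}{1+\beta},\qquad\alpha^2=\frac{u_2}{1-\beta^2},\qquad
\partial\alpha=-\alpha\beta,\qquad\partial\beta=\beta^2-1 .
$$
Thus power series in the $u_k-1$ are the same as power series in the $\beta_k$.
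We give $\beta_k$ \emph{order} $k$. Then $\alpha-1$ and $\delta$ have order at
least $2$. Hence $F_j$ and $G_{ij}$ have order at least $2j-2$ and $2i+2j-2$,
and the sums below converge.

\begin{lemma}\label{ident}
We have $\partial G_{ij}=-\alpha^2\beta F_iF_j$, and $\Omega_{yt_j}$ has order
at least $2j-1$. Moreover
\begin{align*}
\alpha\sum_jF_j&=1,&\sum_j\Omega_{yt_j}&=-\Omega_{xy},\\
\sum_iG_{ij}&=\Omega_{xt_j}-\frac1{2j-1},&\sum_{i,j}G_{ij}&=\Lg\alpha .
\end{align*}
\end{lemma}

\begin{proof}
We have $\partial\eta=-\frac12\eta^3\partial\delta$. So the derivative of the
generating series of the $G_{ij}$ is $\frac12\eta(z)\eta(s)\,\partial\delta$,
and $\partial\delta=-2\alpha^2\beta$.

Both $\rho(1)$ and $\alpha$ solve $f^2=\delta+\psi_2f$ with constant term $1$.
Hence they are equal, and $\alpha\sum F_j=1$. The series $\Omega_{yt_j}$
vanishes for $\beta=0$, and $\partial\Omega_{yt_j}=\alpha F_j$. This gives its
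order. It also gives the sum over $j$, because $\Omega_{xy}$ vanishes for
$\beta=0$ and $\partial\Omega_{xy}=-1$.

With $u_2,u_4,\dots$ fixed, $\Omega_{xt_j}$ is the odd polynomial in $\alpha$
with derivative $F_j$, and $\rho(s)^2-s^2\alpha^2$ is constant. Integrating
$\eta(s)$ with respect to $\alpha$ gives
$$
\sum_j\Omega_{xt_j}s^{2j-1}=\artanh(\alpha\,\eta(s)).
$$
The generating series of the $G_{ij}$ at $z=1$ is
$\artanh(\alpha\,\eta(s))-\artanh s$, since $\eta(1)=1/\alpha$. This gives
$\sum_iG_{ij}$.

At $z=s=1$ the same series equals $\frac12\log(\alpha/c)$, with
$c=\rho(1)-\rho'(1)$. Differentiating the equation for $\rho$ gives
$\alpha c=\psi_2c$. Hence $1/c=\alpha\alpha_2\alpha_4\cdots$, which is the last
identity.
\end{proof}

From now on $u$ is the solution of \eqref{hodo}. By Lemma \ref{ident} that
equation can be written as
\begin{equation}\label{hodo2}
\frac y{\alpha\beta}=\frac x\alpha-T=\sum_j(x-t_j)F_j .
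\end{equation}
Let $B_1=\frac12\sum_{a,b}ab\,\Omega_{ab}$. The constant term of
$\Omega_{xt_j}$ is $1/(2j-1)$, and the other $\Omega_{ab}$ have constant term
$0$. Since $\sum_{e|n}\varphi(e)=n$, we get
\begin{equation}\label{Bcirc}
B^\circ=B_1+x\sum_j\Bigl(1-\frac1{2j-1}\Bigr)t_j-\frac34(x^2+y^2).
\end{equation}

\begin{lemma}\label{second}
For $a,b\in\{x,y,t_1,t_2,\dots\}$, the difference
$\partial^2B^\circ/\partial a\,\partial b-\Omega_{ab}$ is a constant.
\end{lemma}

\begin{proof}
In the fraction field of $\OO$ put $\nu_x=1$, $\nu_y=-1/\beta$ and
$\nu_{t_j}=-\alpha F_j$. Then \eqref{hodo2} says that $\sum_aa\nu_a=0$, and
gives $\Omega_{yy}=\Lg(y/\alpha\beta)$. Let $c$ be one of our variables. The
series $u_2,u_4,\dots$ do not depend on $c$. The formulas for $\partial$ above
therefore give, for each of the six kinds of pairs $(a,b)$,
$$
\frac{\partial\Omega_{ab}}{\partial c}=\beta\nu_a\nu_b\frac{\partial\log u}{\partial c}
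+\begin{cases}1/c&\text{if }a=b=c\in\{x,y\},\\0&\text{otherwise.}\end{cases}
$$
So $\sum_aa\,\partial\Omega_{ab}/\partial c$ is $1$ if $b=c\in\{x,y\}$, and $0$
otherwise. It follows that $\partial B_1/\partial b$ is $\sum_aa\,\Omega_{ab}$
plus a linear form, and then that $\partial^2B_1/\partial b\,\partial c$ is
$\Omega_{bc}$ plus a constant. Now use \eqref{Bcirc}.
\end{proof}

\begin{lemma}\label{BN}
We have $B^\circ-M^\circ\in\NN_2$.
\end{lemma}

\begin{proof}
We solve $\beta=y/(\alpha\sum_j(x-t_j)F_j)$ by iteration, starting from
$\beta=0$. If $\beta\in\NN_1$, then a series of order at least $i$ in the
$\beta_k$ lies in $\NN_i$. So the denominator is a unit of $\NN_0$, and the next
iterate lies in $\NN_1$. The iteration converges weight by weight. Hence
$\beta\in\NN_1$ and $\Omega_{yy}\in\NN_0$. By \eqref{Bcirc} and Lemma
\ref{ident},
$$
B^\circ-M^\circ=-\frac12\sum_{i,j}(x-t_i)(x-t_j)G_{ij}
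-y\sum_j(x-t_j)\Omega_{yt_j}+\frac{y^2}2\Bigl(\Omega_{yy}-\frac32\Bigr).
$$
Each term lies in $\NN_2$, since $G_{ij}\in\NN_{2i+2j-2}$ and
$\Omega_{yt_j}\in\NN_{2j-1}$.
\end{proof}

\begin{lemma}\label{Badm}
The series $B$ is admissible, and for $\mu$ of conductor $d\geq1$ the
specialization of $B_\mu$ lies in $\cP_{2d-2}$. Moreover $B|_{t=0}=A|_{t=0}$.
\end{lemma}

\begin{proof}
Equation \eqref{hodo} is homogeneous, so $u$ is homogeneous of degree $0$ in the
variables of any one index. The same is true of the $\Omega_{ab}$, apart from
the summand $\Lg x$ of $\Omega_{xx}$ and $\Omega_{yy}$. This gives (a).

A telescoping sum shows that $\Lg\bar u=\Omega_{xy}$. Equation \eqref{hodo}
gives $\bar ux/\alpha=w-\frac12(u-\bar u)T$. Therefore
\begin{equation}\label{Lpm}
\begin{gathered}
\Omega_{xx}+\Omega_{xy}=\Lg w+L_-,\qquad\Omega_{yy}+\Omega_{xy}=\Lg w+L_+,\\
L_\pm=\Lg\Bigl(1-\frac{(u\pm\bar u)T}{2w}\Bigr).
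\end{gathered}
\end{equation}
For $t=0$ we have $L_\pm=0$ and $\Omega_{xy}=\frac12\log(w/\bar w)$. Inserting
this in $B$ gives \eqref{Azero}.

Now specialize, and write $u=vU$ and $\bar u=\bar v\bar U$. Then
\begin{equation}\label{U}
U-\bar U=\tfrac12(u^2-\bar u^2)T,\qquad U\bar U=\psi_2U,
\end{equation}
and $U=1$ for $t=0$. Let $\mathcal S$ be the ring of series in the $t_{j,k}$
whose coefficients of conductor $d$ lie in $\cP_{2d}$. If $U\in\mathcal S$, then
$\delta\in\cP_2\mathcal S$, and so $(u^2-\bar u^2)T\in\mathcal S$. Solving
\eqref{U} by induction on the conductor thus shows that $U\in\mathcal S$.
Consequently
$$
G_{ij}\in\cP_{2i+2j-2}\mathcal S,\quad I_j\in v\cP_{2j-2}\mathcal S,\quad
\bar I_j\in\bar v\cP_{2j-2}\mathcal S,\quad L_\pm\in\mathcal S .
$$
Rewrite $\sum a^{(e)}b^{(e)}\psi_e\Omega_{ab}$ in terms of $w=1/v$ and
$\bar w=1/\bar v$. The coefficients of $wt_j^{(e)}$ and $\bar wt_j^{(e)}$ are
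$\psi_eI_j$ and $\psi_e\bar I_j$. Up to terms without $t$, those of $w^2$ and
$w\bar w$ are $\frac14\psi_e(L_-+L_+)$ and $\frac12\psi_e(L_--L_+)$. Expanding
the logarithms, we see that $L_-+L_+$ is divisible by $v^2$ and that $L_--L_+$
is divisible by $v\bar v$. The coefficient of $\bar w^2$ is obtained from that
of $w^2$ by $X\mapsto-X$, which exchanges $v,u$ with $\bar v,\bar u$. For odd
$e$, the element $v$ divides $v_e$ and $\bar v$ divides $\bar v_e$ in $\cP$. So
all denominators cancel. Since $\psi_e$ multiplies both degree and conductor by
$e$, each coefficient of conductor $d\geq1$ lies in $\cP_{2d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{Aadm} and \ref{Badm}, the series $E=A-B$ is admissible and has
no terms of conductor $0$. Let $d\ge1$, suppose that $E$ has no terms of
conductor $<d$, and let $\mu$ have conductor $d$.

The coefficient of $\mu$ in \eqref{tamesum} involves only terms of $A^\circ$ of
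conductor $<d$. There we may replace $A^\circ$ by $B^\circ$. By Lemma
\ref{second}, no monomial as in Proposition \ref{tame} occurs in $\mu E_\mu$.

Suppose that $\mu$ has an index $k$ which is not a power of $2$. Then $E_\mu$
is a constant. It is also homogeneous of degree $-r_k\ne0$, so it vanishes.

In the remaining case $E_\mu=(E^\circ)_\mu$. We have $E^\circ\in\NN_2$ by
Proposition \ref{fourier} and Lemma \ref{BN}, so $E_\mu$ has weight at least
$2d+2$ by Lemma \ref{lowest}. Its specialization satisfies the hypotheses of
Lemma \ref{interp} with $n=2d-2$. Hence $E_\mu=0$.

By induction $A=B$. The other statements follow from Lemmas \ref{Aadm} and
\ref{Badm}.
\end{proof}

\begin{remark}
The substitution $w_k=(1+p_k)^2$, $\bar w_k=1+p_{2k}$, $t_{j,k}=s^{jk}(1+p_k)$
turns the product in $A_q$ into $\prod(1+p_{\deg\mathfrak P})$, taken over the
closed points of the curve. So Theorem \ref{main} also gives the
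$\mathbb S_n$-equivariant Euler characteristics of the moduli spaces
$\HH_{g,n}\otimes\Fb$ of pointed curves, for all $g\geq2$ and all $n$.
\end{remark}

\section{The Euler characteristics on the strata}

When the poles are labelled, the implicit equation can be eliminated. In the
formulas for masses below, $\delta_k$, $F_j$, $G_{ij}$ and $I_j$ are evaluated
at $u=v$, so that they lie in $\cP$. On the monomials that occur, $\partial$
multiplies $[\det(1-X\gamma)]$ by $\Tr\gamma$. We put
$$
\sigma=\frac{v^2-\bar v^2}4,\qquad\tau=\frac{v^2+\bar v^2}4,
\qquad\text{so that}\quad\delta=\tau-\frac{\bar v_2}2 .
$$
If $e$ divides $2j-1$, we define $j_e$ by $2j-1=e(2j_e-1)$.

\begin{corollary}\label{strata}
For one pole (with $j\ge2$) and for two poles we have
\begin{align*}
\ms(\widetilde\HH_{(j)})&=\sum_{e|2j-1}\frac{\varphi(e)}{2e}
\Bigl(\frac{\psi_eI_{j_e}}v+\frac{\psi_e\bar I_{j_e}}{\bar v}\Bigr),\\
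\ms(\widetilde\HH_{(i,j)})&=-\sum_{e|2i-1,\ e|2j-1}\frac{\varphi(e)}e\,\psi_eG_{i_ej_e}.
\end{align*}
If $\mathbf j$ has $r\ge3$ parts, then
$$
\ms(\widetilde\HH_{\mathbf j})=-\prod_{i=1}^{r-3}(\partial+r-2-2i)\,
\Bigl(\sigma^{r-1}\prod_{j\in\mathbf j}F_j\Bigr).
$$
\end{corollary}

\begin{proof}
The mass is the specialization of $\prod_{j\in\mathbf j}(\partial/\partial t_j)B$
at $t=0$. For $r\le2$ we read it off from the definition of $B$. For $r\ge3$ we
may put $t_{j,k}=0$ for $k>1$, and then only $B_1$ contributes. By Lemma
\ref{second}, two derivatives give $-G_{ij}$ evaluated at $u=v\exp\epsilon$.
Equation \eqref{U} becomes
$$
\sinh\epsilon=\exp(\epsilon\partial)(\sigma T).
$$
We have $\partial G_{ij}=\sigma F_iF_j$. By Lagrange inversion, the part of
$\exp(\epsilon\partial)G_{ij}$ of degree $n\ge1$ in the $t_j$ is
$$
\frac1n\Res_{\epsilon=0}\frac{\exp(\epsilon\partial)\,d\epsilon}{\sinh^n\epsilon}
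\bigl(\sigma^{n+1}F_iF_jT^n\bigr)
=\frac1{n!}\prod_{l=1}^{n-1}(\partial+n-2l)\bigl(\sigma^{n+1}F_iF_jT^n\bigr).
$$
Take $n=r-2$.
\end{proof}

For example, take the ordinary curves of genus $g\ge2$ with labelled
Weierstrass points. The Euler characteristic of $\VV_\lambda$ on this locus is
$$
-4^{-g}\sum_{n=0}^g(-1)^n\binom gn\prod_{i=1}^{g-2}(3g-4n-1-2i)\cdot
J_\lambda\bigl((1-X)^{2g-2n}(1+X)^{2n}\bigr).
$$

Genus $2$ provides a check. With $\Phi_n$ the $n$-th cyclotomic polynomial, the
terms of conductor $3$ add up to
\begin{multline*}
\ms(\HH_2\otimes\Fb)=-\tfrac1{240}(v^4+\bar v^4)+\tfrac1{12}v_2^2-\tfrac18\bar v_2^2
+\tfrac14\bar v_4\\-\tfrac1{12}([\Phi_3]-[\Phi_6])^2+\tfrac25([\Phi_5]+[\Phi_{10}]).
\end{multline*}
This is also the mass of $\MM_2\otimes\CC$, computed as in the next proof. The
two must agree, since the Euler characteristics on $\MM_g$ do not depend on the
characteristic \cite[Corollary 3.2]{BvdG}.

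\section{The Euler characteristics in genus three}

As in \cite{BvdG}, let $k_i(\lambda)$ be the dimension of the invariants in
$V_\lambda$ of the group $G_i$ in their list of the automorphism groups of
complex plane quartics.

\begin{theorem}\label{three}
We have
\begin{equation}\label{diff}
\ms(\HH_3\otimes\Fb)-\ms(\HH_3\otimes\CC)
=\tfrac1{48}\delta^3+\tfrac18\delta\,\psi_2\delta+\tfrac16\psi_3\delta .
\end{equation}
With $\Delta(\lambda)$ as in \eqref{Delta}, we have for every $\lambda$
\begin{align*}
e_c(\HH_3\otimes\Fb,\VV_\lambda)&=e_c(\HH_3\otimes\CC,\VV_\lambda)+\Delta(\lambda),\\
e_c(\MM_3^0\otimes\Fb,\VV_\lambda)&=k_2(\lambda)-k_4(\lambda)-k_6(\lambda)-k_7(\lambda)
+\sum_{i=9}^{12}k_i(\lambda)-\Delta(\lambda).
\end{align*}
\end{theorem}

\begin{proof}
Table \ref{tab1} lists the non-zero specialized coefficients of $B$ of
conductor $4$. Those that involve only the index $1$ come from Corollary
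\ref{strata}, and those that do not involve it come from \eqref{Lpm}. For the
remaining two we use that, to first order in $t_{1,2}$, equation \eqref{U}
gives $U=\bar U=1+\frac12\sigma_2t_{1,2}$ and $\psi_2\bar U=1-\sigma_2t_{1,2}$.

Over $\CC$, the number $m(P)$ is the orbifold Euler characteristic of the stack
of pairs of a curve and an automorphism with polynomial $P$ on $H^1$, cf.\
\cite{BiG,Go}. The identity and the hyperelliptic involution each give
$e(\MM_{0,8})/(2\cdot8!)=-1/672$. Any other automorphism induces a rotation of
$\PP^1$ of some order $k$, with $n$ free orbits of branch points. The stack of
such configurations has Euler characteristic
$$
\frac{\varphi(k)}{2k}\cdot\frac{e(\MM_{0,n+2})}{n!}=\frac{(-1)^{n-1}\varphi(k)}{2kn},
$$
or twice this if exactly one fixed point is a branch point. Each of the two
lifts to the curve receives half. The cases are $(k,n)=(2,4)$, $(4,2)$,
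$(2,3)$, $(8,1)$, $(3,2)$, $(6,1)$ and $(7,1)$. Reading off the eigenvalues on
the holomorphic differentials, we get
\begin{multline*}
\ms(\HH_3\otimes\CC)=-\tfrac1{672}(v^6+\bar v^6)-\tfrac18\tau v_2^2-\tfrac14\tau\bar v_2^2
+\tfrac1{12}\bar v_2^3+\tfrac14\bar v_2\bar v_4\\
-\tfrac13\psi_3\delta+\tfrac37([\Phi_7]+[\Phi_{14}]).
\end{multline*}
Subtracting this from the sum of Table \ref{tab1} gives \eqref{diff}. The
classes of $2$-power order are compared in Table \ref{tab2}.

Put $\kappa=\delta/2$. Through \eqref{euler} it defines a linear form on the
characters of ${\rm Sp}(2)$. Its value on ${\rm Sym}^n$ is $0$ for odd $n$, and
$(n+1-(-1)^{n/2})/4$ for even $n$. So this form is $\dim{\rm Hom}(-,K)$. The
right side of \eqref{diff} is
$$
\tfrac16\kappa^3+\tfrac12\kappa\,\psi_2\kappa+\tfrac13\psi_3\kappa .
$$
An element of ${\rm Sp}(2)^k\rtimes\mathbb S_k$ over a $k$-cycle has polynomial
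$P(X^k)$, where $P$ is the polynomial of its cycle product. By orthogonality of
characters, the values of $\kappa^3$, $\kappa\,\psi_2\kappa$ and $\psi_3\kappa$
on $V_\lambda$ are thus the traces of the identity, a transposition and a
$3$-cycle on ${\rm Hom}_{{\rm Sp}(2)^3}(V_\lambda,K^{\boxtimes3})$. Their
average over $\mathbb S_3$ is $\Delta(\lambda)$, which proves the formula for
$\HH_3$.

Finally, by \cite[Proposition 6.3]{BvdG} the displayed combination of the
$k_i(\lambda)$ is $e_c(\MM_3^0\otimes\CC,\VV_\lambda)$. The Euler characteristic
on $\MM_3=\MM_3^0\sqcup\HH_3$ does not depend on the characteristic, so the last
formula follows.
\end{proof}

In particular, passing to characteristic $2$ never lowers the Euler
characteristic on $\HH_3$, and never raises it on $\MM_3^0$. The change affects
even the coefficient of $\dim V_\lambda$: the identity has mass $-25/21504$ on
$\HH_3\otimes\Fb$, against $-1/672$ over $\CC$. Table \ref{tab3} lists all
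$\lambda$ of weight at most $8$ with $\Delta(\lambda)\ne0$.

\begin{table}[htbp]
\caption{The specialized coefficients of conductor $4$. Here
$\sigma_2=\psi_2\sigma$ and $\tau_2=\psi_2\tau$.}\label{tab1}
\renewcommand{\arraystretch}{1.25}
$
\begin{array}{|c|c|l|}
\hline
\mathbf j&\mu&B_\mu\\
\hline\hline
(4)&t_4&(1-\partial^2)^{-1}F_4+\frac37([\Phi_7]+[\Phi_{14}])\\
\hline
(3,1)&t_3t_1&\frac18\delta\delta_2-\frac1{16}\delta^3\\
\hline
(2,2)&t_2^2&-\frac1{48}\delta^3-\frac16\psi_3\delta\\
&t_{2,2}&\frac18\delta\delta_2\\
\hline
(2,1,1)&t_2t_1^2&\frac14\sigma^2\delta\\
&t_2t_{1,2}&\frac14\sigma_2\delta\\
\hline
(1,1,1,1)&t_1^4&-\frac14\sigma^2\tau\\
&t_1^2t_{1,2}&-\frac18\sigma_2(2\tau+\bar v_2)\\
&t_{1,2}^2&\frac18(\bar v_2\tau_2-v_2^2\tau)\\
&t_{1,4}&\frac18\bar v_2\bar v_4-\frac14\bar v_2^2\tau\\
\hline
\end{array}
$
\end{table}

\begin{table}[htbp]
\caption{The numbers $1024\,m(P)$ for the classes of $2$-power order. They are
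symmetric in $v$ and $\bar v$.}\label{tab2}
\small
\setlength{\arraycolsep}{3pt}
\renewcommand{\arraystretch}{1.15}
$
\begin{array}{|c|r|r|r|r|r|r|r|r|}
\hline
&v^6&v^4\bar v^2&v^4\bar v_2&v^2\bar v^2\bar v_2&v^2\bar v_2^2&\bar v_2^3&v^2\bar v_4&\bar v_2\bar v_4\\
\hline\hline
(4)&1/7&-3&-2&12&12&-8&16&96\\
(3,1)&-1&5&6&-4&-4&-8&-16&32\\
(2,2)&-1/3&7&2&-12&4&-40/3&-16&32\\
(2,1,1)&4&12&-8&-16&-16&32&0&0\\
(1,1,1,1)&-4&-44&0&0&-48&64&0&128\\
\hline
\HH_3\otimes\Fb&-25/21&-23&-2&-20&-52&200/3&-16&288\\
\HH_3\otimes\CC&-32/21&-32&0&0&-64&256/3&0&256\\
\hline
\delta^3/48+\delta\delta_2/8&1/3&9&-2&-20&12&-56/3&-16&32\\
\hline
\end{array}
$
\end{table}

\begin{table}[htbp]
\caption{Euler characteristics of $\VV_\lambda$ in characteristic $2$.}\label{tab3}
$
\begin{array}{|c|r|r|r||c|r|r|r|}
\hline
\lambda&\Delta&\HH_3&\MM_3^0&\lambda&\Delta&\HH_3&\MM_3^0\\
\hline\hline
(6,0,0)&1&-4&3&(5,3,0)&2&-8&6\\
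(4,2,0)&1&-4&2&(5,2,1)&2&-8&4\\
(2,2,2)&1&-2&3&(4,4,0)&1&-4&6\\
(8,0,0)&1&-6&8&(4,3,1)&1&-3&3\\
(7,1,0)&1&-7&6&(4,2,2)&2&-5&6\\
(6,2,0)&3&-10&11&&&&\\
\hline
\end{array}
$
\end{table}

\clearpage
\begin{thebibliography}{99}

\bibitem{B1} J.~Bergstr\"om, \emph{Cohomology of moduli spaces of curves of
genus three via point counts}, J. Reine Angew. Math. \textbf{622} (2008).

\bibitem{B2} J.~Bergstr\"om, \emph{Equivariant counts of points of the moduli
spaces of pointed hyperelliptic curves}, Doc. Math. \textbf{14} (2009).

\bibitem{BvdG} J.~Bergstr\"om and G.~van der Geer, \emph{The Euler
characteristic of local systems on the moduli of curves and abelian varieties
of genus three}, J. Topol. \textbf{1} (2008), 651--662; arXiv:0705.0293.

\bibitem{BiG} G.~Bini and G.~van der Geer, \emph{The Euler characteristic of
local systems on the moduli of genus $3$ hyperelliptic curves}, Math. Ann.
\textbf{332} (2005).

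\bibitem{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive
groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{Du} B.~Dubrovin, \emph{Geometry of 2D topological field theories},
Lecture Notes in Math. \textbf{1620}, Springer, 1996.

\bibitem{EP} A.~Elkin and R.~Pries, \emph{Ekedahl--Oort strata of hyperelliptic
curves in characteristic $2$}, Algebra Number Theory \textbf{7} (2013).

\bibitem{Ge} E.~Getzler, \emph{Euler characteristics of local systems on
$\MM_2$}, Compositio Math. \textbf{132} (2002), 121--135.

\bibitem{Go} E.~Gorsky, \emph{On the $S_n$-equivariant Euler characteristic of
moduli spaces of hyperelliptic curves}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{Il} L.~Illusie, \emph{Th\'eorie de Brauer et caract\'eristique
d'Euler--Poincar\'e (d'apr\`es P.~Deligne)}, Ast\'erisque \textbf{82--83}
(1981).

\bibitem{PZ} R.~Pries and H.~J.~Zhu, \emph{The $p$-rank stratification of
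Artin--Schreier curves}, Ann. Inst. Fourier \textbf{62} (2012).

\bibitem{Ta} O.~Ta\"ibi, \emph{The Euler characteristic of $\ell$-adic local
systems on $\mathcal A_n$}, arXiv:2510.00656.

\end{thebibliography}

\end{document}
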